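# Stability and optimal convergence of bound- and mass-preserving BDF schemes up to order five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Shen introduced bound- and mass-preserving implicit–explicit BDF schemes of order $k\le6$ and analysed second-order schemes. We prove that their cut-off schemes, with or without mass conservation, are unconditionally stable and converge with order $k$ for every $k\le5$. For $k=3,4,5$, their schemes with extrapolated multiplier have the same properties under a parabolic step restriction, and are unstable without a restriction. Both sixth-order schemes are unstable, however small the time step.

## 1. Introduction

### Known results

In the schemes of Cheng and Shen [1], a linear BDF$k$ predictor is followed by a corrector that enforces $a\le u\le b$ at the nodes and, if desired, conservation of mass. The predictor contains an extrapolation of order $r$ of the Lagrange multiplier. They consider $r=k-1$ and the cut-off version $r=0$. Their two main results are:

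- [1, Theorem 3.1]: an unconditional energy estimate for $(k,r)=(2,1)$.
- [1, Theorem 4.1]: an $O(\tau^2+N^{-l})$ error estimate for a modified Crank–Nicolson cut-off scheme with a spectral discretization, without mass conservation.

They remark that "bounds for higher-order schemes are still elusive".

Mass-conserving projections have since been analysed for particular models, for example at second order by Tong and Cai [2]. Cut-off methods of arbitrary order were analysed by Li, Yang and Zhou [3] and by Yang, Yuan and Zhou [4]. There the linear part is advanced by a one-step map (exponential or Runge–Kutta), and there is no mass constraint.

For BDF schemes, Shen and Wang [5] construct bound- and mass-preserving variational inequalities and prove energy stability at first order in time. Kirby and Stephens [6] study projected multistep methods and show that a projection does not increase the error of the step just taken. This alone does not control error propagation: BDF6 is unconditionally stable for the heat equation, but by Theorem 4 below its projected version is not. I know of no earlier proof of an energy estimate or error estimate for the schemes of [1] with $k\ge3$.

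### New results

The following table holds both with and without mass conservation.

| | $k=3,4,5$ | $k=6$ |
|---|---|---|
| $r=0$ | stable and of order $k$, with no step restriction | unstable |
| $r=k-1$ | stable and of order $k$ under a parabolic step restriction; unstable without a restriction | unstable |

We also prove unconditional stability and order $k$ for $r=1$, $k\le4$. This contains [1, Theorem 3.1] and gives an error estimate for that scheme. The exact solution may touch the bounds. No inverse inequality or discrete maximum principle is used.

We test the error equation with $e^n+\beta(e^n-e^{n-1})$. The corrector then has a favourable sign, provided that the linear extrapolation of the exact solution respects the bounds. In general this extrapolation is only second-order accurate. We show that the parabolic Harnack inequality nevertheless forces it to respect the bounds up to $O(\tau^k)$.

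Multipliers of this kind are due to Nevanlinna and Odeh [7] and, for monotone nonlinearities, to Zames and Falb [8].

## 2. Setting and results

Let $\Sigma\subset\overline\Omega$ be a finite set of nodes. Equip $H=\mathbb R^\Sigma$ with a quadrature inner product $(\cdot,\cdot)$ whose weights are positive and have sum at most $|\Omega|$. Constants are identified with constant vectors. Let $L$ be self-adjoint and nonnegative on $H$. Put $\|v\|_V^2=\|v\|^2+(Lv,v)$, and let $\|\cdot\|_*$ be the dual norm. We assume that $\mathcal N:H\to H$ satisfies
$$\mathcal N(0)=0,\qquad \|\mathcal N(v)-\mathcal N(w)\|_*\le\kappa\|v-w\|.\tag{1}$$
This covers the terms $f_1(u)+\nabla\cdot f_2(u)$ of [1, §3]. There the locally Lipschitz $f_i$ are evaluated only on a fixed bounded interval, so they can be made globally Lipschitz without changing the scheme.

As in [1], let $a<b$ and $a\le0\le b$. We consider two constraint sets.

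- **(B)** $K=\{v: a\le v\le b\}$.
- **(M)** $K=\{v:a\le v\le b,\ \overline v=c\}$, where $\overline v=(v,1)/|\Omega|$ and $c\in(a,b)$. Here we assume $(1,1)=|\Omega|$, $L1=0$ and $(\mathcal N(v),1)=0$ for all $v$.

Let $t_n=n\tau$ and $M=\lfloor T/\tau\rfloor\ge k$. Let $\zeta$ be the shift $\zeta v^n=v^{n-1}$, and put
$$s=1-\zeta,\qquad \delta=\sum_{j=1}^k\frac{s^j}{j},\qquad \alpha=\sum_{j=1}^k\frac1j,\qquad B_r=1-s^r,\qquad A=\tau L .$$
The expressions $(\alpha-\delta)v^n$ and $B_rv^n$ involve only levels before $n$.

Let $0\le r\le k-1$, and let $P_K$ be the nearest-point projection onto $K$. Given $u^j\in K$ and $p^j\in H$ for $0\le j<k$, the scheme is, for $n\ge k$,
$$\begin{aligned}
(\alpha+A)\tilde u^n&=(\alpha-\delta)u^n-\tau\mathcal N(B_ku^n)-\alpha B_rp^n,\\
u^n&=P_K(\tilde u^n+B_rp^n),\qquad p^n=\tilde u^n+B_rp^n-u^n .
\end{aligned}\tag{2}$$
The second line is equivalent to
$$\tilde u^n=u^n+s^rp^n,\qquad u^n\in K,\qquad (p^n,u^n-z)\ge0\quad\text{for all }z\in K.\tag{3}$$

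These are the schemes of [1, §2], in whose notation $p^n=-\frac\tau\alpha(\lambda^ng'(u^n)+\xi^n)$. (The mass-conserving cut-off scheme of [1, Remark 2.2] still extrapolates the scalar $\xi$. This only adds a constant to $\tilde u^n$ and does not change $u^n$ or $p^n$.)

Call the scheme **admissible** in each of the following cases, where $\mu_0>0$ is the absolute constant of Lemma 5:

- **(a)** $r=0$ and $k\le5$;
- **(b)** $r=1$ and $2\le k\le4$;
- **(c)** $1\le r<k\le5$ and $\tau\|L\|\le\mu_0$.

For a sequence $v^0,\dots,v^M\in H$ define
$$\mathcal Q[v]=\max_{k\le n\le M}\big(\|u^n-v^n\|^2+\|p^n\|^2\big)+\tau\sum_{n=k}^M\|\tilde u^n-v^n\|_V^2,$$
$$d^n[v]=\tau^{-1}\delta v^n+Lv^n+\mathcal N(B_kv^n).$$
Thus $d^n[v]$ is the residual of $v$ in the unconstrained BDF scheme.

**Theorem 1 (stability).** Every admissible scheme satisfies
$$\mathcal Q[0]\le C(\kappa,T)\sum_{j<k}\big(\|u^j\|^2+\|p^j\|^2\big).$$

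For a continuous $U:\overline\Omega\times[0,T]\to[a,b]$, let $U^n\in H$ denote the nodal values at $t_n$. Consider the following property.

**(H)** There are $\Lambda\ge1$ and $\sigma_0>0$ such that both $w=U-a$ and $w=b-U$ satisfy
$$w(x,t-\sigma)\le\Lambda w(x,t)\qquad\text{for }x\in\overline\Omega,\quad t\le T,\quad 0<\sigma\le\min(\sigma_0,t/2).$$

It holds trivially if $U$ stays strictly between the bounds. Theorem 3 shows that it is automatic for the equations of [1, §4].

**Theorem 2 (error estimate for general discretizations).** Let $U\in C^k([0,T];C(\overline\Omega))$ take values in $[a,b]$ and satisfy (H). In case (B), assume also one of the following:

- $Lc=0$ for some constant $c\in(a,b)$, which holds if $a<0<b$ or $L1=0$;
- $U\in C^{k+1}([0,T];C(\overline\Omega))$.

Then every admissible scheme satisfies
$$\mathcal Q[U]\le C(\mathcal E+\tau^k)^2,\qquad 
\mathcal E^2=\sum_{j<k}\big(\|u^j-U^j\|^2+\|p^j\|^2\big)+\tau\sum_{n=k}^M\|d^n[U]\|_*^2 .$$
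The constant is independent of $\tau$. It depends on the discretization only through $\kappa$, an upper bound for $\max_n\|U^n\|_V$, and, when $c$ is used, a lower bound for $\min(c-a,b-c)$.

Now let $\Omega=(-1,1)^d$ with $d\le3$, and consider
$$U_t-\Delta U+f_1(U)+\nabla\cdot f_2(U)=0\tag{4}$$
with homogeneous Dirichlet or periodic boundary conditions. Assume $f_i(0)=0$ and the usual invariance condition $f_1(a)\le0\le f_1(b)$. We take the $f_i$ globally Lipschitz. For locally Lipschitz functions this is achieved by a modification outside $[a,b]$, which does not affect $U$.

We use the hybrid spectral method of [1, §4]. In the Dirichlet case, $H$ is the space of polynomials of degree at most $N$ in each variable that vanish on $\partial\Omega$, with Gauss–Lobatto quadrature. In the periodic case it is the space of trigonometric polynomials of degree at most $N$, with $2N+1$ equispaced nodes per direction. The operators are
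$$(Lv,\phi)=\int\nabla v\cdot\nabla\phi,\qquad(\mathcal N(v),\phi)=\int\big(f_1(v)\phi-f_2(v)\cdot\nabla\phi\big).$$
Case (M) is the periodic problem with $f_1=0$ and $c$ in a fixed compact subset of $(a,b)$.

**Theorem 3 (optimal rate).** Let $U\in C^1([0,T];L^2)\cap C([0,T];H^2)$ solve (4) and take values in $[a,b]$.

(i) $U$ satisfies (H).

(ii) Let $l\ge2$ and
$$U\in C^{k+1}([0,T];L^2)\cap C^k([0,T];H^2)\cap C^1([0,T];H^l)\cap C([0,T];H^{l+1}).$$
In the Dirichlet case with $ab=0$, assume also $U\in C^{k+1}([0,T];C(\overline\Omega))$. Suppose $\|u^j-U^j\|+\|p^j\|=O(\tau^k+N^{-l})$ for $j<k$. Then every admissible scheme satisfies
$$\max_{n\le M}\|u^n-U(t_n)\|_{L^2}^2+\tau\sum_{n=k}^M\|\tilde u^n-U(t_n)\|_{H^1}^2\le C(\tau^{2k}+N^{-2l}).$$

The hypothesis $C([0,T];H^{l+1})$ is not made in [1, Theorem 4.1]. It is the standard regularity for the rate $N^{-l}$ in $H^1$. It also lets us avoid the assumption, used in the proof there, that the Ritz projection of $U$ lies in $[a,b]$.

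**Theorem 4 (sharpness).** Let $L$ be the three-point discretization of $-\partial_x^2$ on $\mathbb R/\mathbb Z$ with mesh size $h$, where $1/h$ is even. Let $\mathcal N=0$ and $[a,b]=[-1,1]$, in case (B) or in case (M) with $c=0$. Consider either of the following situations:

(i) $k=6$, $r$ is arbitrary, $h\to0$, and $0<\tau\le\nu_0h^2$, for a suitable absolute constant $\nu_0>0$;

(ii) $2\le r<k\le5$ and $\tau=\nu h^2$, for a suitable $\nu>0$ and a suitable sequence $h\to0$.

Then (2) has time-periodic solutions with
$$\sup_n\big(\|u^n\|+\|p^n\|\big)\le C,\qquad \tau\sum_{n=k}^M(L\tilde u^n,\tilde u^n)\ge C^{-1}h^{-2}.$$
In particular, the estimate of Theorem 1 fails.

Theorems 1 and 4 decide unconditional stability for all $0\le r<k\le6$ except $(k,r)=(5,1)$, which is not a scheme of [1]. As usual for multistep methods, stability refers to arbitrary starting values. Theorem 4 does not assert divergence from accurate starting values.

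## 3. The multiplier

Regard $\zeta$ as a complex variable. For $\beta>0$ and $\mu\ge0$ put
$$m=1+\beta s,\qquad D=\alpha+\mu s^r,\qquad \omega=\delta/s .$$

**Lemma 5.** There are absolute constants $\mu_0,c_0>0$, and a number $\beta>0$ for each of the cases (a)–(c), with the following property. For every eigenvalue $\mu$ of $A$ we have $|D|\ge\alpha/2$ on $|\zeta|\le1$, and
$$\Phi:=\operatorname{Re}\big[\overline{mD}\,(\delta+\mu)\big]\ge c_0\big(|s|^2+\mu+\mu^2|s|^{2r}\big)\qquad\text{on }|\zeta|=1.\tag{5}$$

*Proof.* For $r\le1$ we have $\operatorname{Re}D\ge\alpha$ on the disc. In case (c) the bound on $D$ holds if $\mu_0\le1/32$.

On the circle put $y=\operatorname{Re}s\in[0,2]$. Then $|s|^2=2y$ and $s^2=2y(s-1)$, so
$$\operatorname{Re}s^2=2y^2-2y,\qquad \operatorname{Re}s^3=4y^3-6y^2,\qquad \operatorname{Re}s^4=8y^4-16y^3+4y^2 .$$
Hence, for $k=1,\dots,5$, $\operatorname{Re}\omega$ equals
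$$1,\quad 1+\tfrac y2,\quad 1-\tfrac y6+\tfrac23y^2,\quad 1-\tfrac y6+y^2(y-\tfrac56),\quad 1-\tfrac y6-\tfrac{y^2}{30}-\tfrac{11}5y^3+\tfrac85y^4 .$$
The first four are positive, because $1-y/6\ge2/3>(5/6)^3$. Thirty times the fifth is
$$(y-1)^2(48y^2+30y+11)-13(y-1)+6\ \ge\ 11(y-1)^2-13(y-1)+6>0 .$$
Thus
$$\operatorname{Re}\omega>0\quad\text{on }|\zeta|=1\text{ for }k\le5.\tag{6}$$
This is the positivity behind the gradient stability of BDF methods [9].

We have $\operatorname{Re}(\bar m\delta)=\operatorname{Re}\delta+2\beta y\operatorname{Re}\omega$, and $\operatorname{Re}\delta$ is a polynomial in $y$ vanishing at $0$. Also $\operatorname{Re}m\ge1$. So for a sufficiently large $\beta$,
$$\operatorname{Re}[\bar m(\delta+\mu)]\ge|s|^2+\mu\qquad\text{for all }\mu\ge0.\tag{7}$$
We use this $\beta$ in cases (a) and (c). In case (a), $D=\alpha+\mu$, and (5) follows. In case (c),
$$\Phi\ge\alpha(|s|^2+\mu)-C\mu|s|(|s|+\mu)\ge(\alpha-2C\mu_0)(|s|^2+\mu),$$
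which gives (5) for small $\mu_0$.

In case (b),
$$\Phi=\alpha\operatorname{Re}(\bar m\delta)+\mu\big[\alpha\operatorname{Re}m+2y\operatorname{Re}(\bar m\omega)\big]+\mu^2\operatorname{Re}(ms).$$
Here $\operatorname{Re}(ms)\ge(1-2\beta)y$. The bracket is at least $\alpha$. This follows from (6) and
$$\operatorname{Re}(\bar s\omega)=y+2y\operatorname{Re}\sum_{j=2}^k s^{j-2}/j\ge0,$$
where the last real part is $\frac12$, $\frac12+\frac y3$, $\frac12-\frac y6+\frac{y^2}2$ for $k=2,3,4$.

At $\beta=\frac12$, the polynomial $\operatorname{Re}(\bar m\delta)/y$ equals, for $k=2,3,4$,
$$1+\tfrac32y,\qquad 1-\tfrac76y+2y^2,\qquad 1-\tfrac y6+y^2(3y-\tfrac72).$$
All three are positive on $[0,2]$. For the last, $y^2(3y-\frac72)\ge-\frac{343}{486}$, and this term is negative only for $y<\frac76$, where $1-\frac y6>\frac{29}{36}$. By continuity, a $\beta$ slightly below $\frac12$ gives (5). ∎

## 4. A comparison estimate

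From now on $m$ and $D=\alpha+As^r$ also denote the corresponding operators on sequences.

**Proposition 6.** Let the scheme be admissible and $n_0\ge k$. Let $v^0,\dots,v^M\in K$, and put
$$e^n=u^n-v^n,\qquad I=\sum_{j<k}\big(\|e^j\|^2+\|p^j\|^2\big),\qquad \rho=\sum_{n=n_0}^M\operatorname{dist}(mv^n,K).$$
Then
$$\mathcal Q[v]\le C(\kappa,T,n_0)\Big(I+\rho^2+\tau\sum_{n=k}^M\|d^n[v]\|_*^2\Big).\tag{8}$$

*Proof.* Put $\tilde e^n=\tilde u^n-v^n$ and $F^n=\mathcal N(B_kv^n)-\mathcal N(B_ku^n)-d^n[v]$. By (1),
$$\|F^n\|_*\le\kappa\|B_ke^n\|+\|d^n[v]\|_* .\tag{9}$$
The predictor gives
$$(\alpha+A)\tilde e^n=(\alpha-\delta)e^n-\alpha B_rp^n+\tau F^n.\tag{10}$$
Since $\tilde e^n=e^n+s^rp^n$, this is the same as
$$(\delta+A)e^n+Dp^n=\tau F^n.\tag{11}$$

**Step 0: reduction to $n_0=k$.** As $v^n\in K$, we have $\|e^n\|\le\|\tilde e^n+B_rp^n\|$. Also $p^n=\tilde e^n+B_rp^n-e^n$. Testing (10) with $\tilde e^n$ and using (9) therefore yields
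$$\|e^n\|^2+\|p^n\|^2+\tau\|\tilde e^n\|_V^2\le C\sum_{j=1}^k\big(\|e^{n-j}\|^2+\|p^{n-j}\|^2\big)+C\tau\|d^n[v]\|_*^2 .$$
Apply this for $k\le n<n_0$ and restart the scheme at $n_0$. We may thus assume $n_0=k$.

**Step 1: extension to all times.** Fix $J\in\{k,\dots,M\}$ and put
$$R_J^2=I+\rho^2+\tau\sum_{n=k}^J\|F^n\|_*^2,\qquad Y_J=\max_{k\le n\le J}\big(\|e^n\|+\|p^n\|\big).$$
With $\eta=\beta/(1+\beta)$, define
$$\mathbf e^n=0\ \ (n<k),\qquad \mathbf e^n=e^n\ \ (k\le n\le J),\qquad \mathbf e^n=\eta^{n-J}e^J\ \ (n>J).$$
Then $m\mathbf e^n=0$ outside $k\le n\le J$.

Put $\mathbf p^n=p^n$ for $k-r\le n\le J$. For $n<k-r$ put $\mathbf p^n=0$ in cases (a) and (c). In case (b) put instead $\mathbf p^n=\vartheta^{k-1-n}p^{k-1}$, where $\vartheta=A(\alpha+A)^{-1}$. We now require
$$(\delta+A)\mathbf e+D\mathbf p=g\qquad\text{on }\mathbb Z.\tag{12}$$
For $n\le J$ this defines $g^n$. For $n>J$ we set $g^n=0$ and let (12) define $\mathbf p^n$. Since $D$ has no zeros in the closed disc, all these sequences lie in $\ell^2=\ell^2(\mathbb Z;H)$.

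We claim that
$$g=g_0+A^{1/2}g_1,\qquad \|g_0\|_{\ell^1}+\|g_1\|_{\ell^2}\le CR_J.\tag{13}$$
For $k\le n\le J$, (11) shows that $g^n-\tau F^n$ is a fixed linear combination of $e^0,\dots,e^{k-1}$, which vanishes for $n\ge2k$. We put it in $g_0$. With $\phi=(1+L)^{-1}F^n$ we have $\|\phi\|_V=\|F^n\|_*$, and we split
$$\tau F^n=\tau\phi+A^{1/2}(\tau^{1/2}L^{1/2}\phi).$$
These terms satisfy (13), by the Cauchy–Schwarz inequality in $n$.

It remains to treat $n<k$. In case (a), $g^n=0$. In case (c), at most $r$ terms are nonzero, each has norm at most $C\sqrt I$, and we put them in $g_0$. In case (b),
$$g^n=\alpha(1+\vartheta)\vartheta^{k-1-n}p^{k-1}.$$
We put $g^{k-1}$ in $g_0$ and the earlier terms in $A^{1/2}g_1$. The earlier terms have no component in $\ker A$, and on an eigenspace with $\mu>0$,
$$\mu^{-1}\sum_{j\ge1}\vartheta^{2j}=\frac{\mu}{\alpha^2+2\alpha\mu}\le\frac12 .$$
This proves (13).

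**Step 2: the controlling quantity.** Put $q=D^{-1}\mathbf e$ and
$$X^2=\|sq\|_{\ell^2}^2+\|A^{1/2}q\|_{\ell^2}^2+\|As^rq\|_{\ell^2}^2 .$$
Then
$$\mathbf p=D^{-1}g-(\delta+A)q.\tag{14}$$
We claim that
$$\|e^J\|+\|p^J\|+\Big(\sum_{n=k}^J(A\tilde e^n,\tilde e^n)\Big)^{1/2}\le C(X+R_J).\tag{15}$$
Operator bounds on $\ell^2$ will be read off from the symbols, by diagonalizing $A$ and using Parseval's identity.

For $e^J$, the identity $\mathbf e=\alpha q+As^rq$ gives
$$\|e^J\|=(1+\beta)\|s\mathbf e^{J+1}\|\le CX.$$

For $k\le n\le J$, $\tilde e^n$ is the $n$th term of
$$\mathbf e+s^r\mathbf p=(\alpha-s^r\delta)q+s^rD^{-1}g .$$
The symbols $s^r/D$ and $\mu s^r/D=1-\alpha/D$ are uniformly bounded, and hence so is $\sqrt\mu\,s^r/D$. With (13), this bounds the last term in (15).

For $p^J$, write $\mathbf p=D^{-1}g_0-\delta q+A^{1/2}D^{-1}g_1-Aq$. The first two terms have $\ell^2$ norm at most $C(R_J+X)$. In cases (a) and (c) so do the last two, because $\sqrt\mu/|D|\le C$ and $\|Aq\|_{\ell^2}\le CX$.

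In case (b), consider one eigencomponent, so that $\vartheta=\mu/(\alpha+\mu)$. Then $D^{-1}$ is convolution with $(\vartheta^j/(\alpha+\mu))_{j\ge0}$, whose $\ell^2$ norm is $(\alpha^2+2\alpha\mu)^{-1/2}$. Hence
$$|\sqrt\mu\,(D^{-1}g_1)^J|\le\|g_1\|_{\ell^2}.$$
Moreover, for $j\ge0$,
$$q^{J+j}=\vartheta^jq^J+\frac{e^J}{\alpha+\mu}\sum_{i=1}^j\vartheta^{j-i}\eta^i .$$
Take $\ell^2$ norms in $j$ and use $\sum_{i\ge1}\eta^i=\beta$. This gives
$$|q^J|\le(1-\vartheta^2)^{1/2}\|q\|_{\ell^2}+\frac{\beta|e^J|}{\alpha+\mu}.$$
Since $\mu^2(1-\vartheta^2)\le2\alpha\mu$, we obtain $\mu|q^J|\le\sqrt{2\alpha\mu}\,\|q\|_{\ell^2}+\beta|e^J|$. Squaring and summing over the components completes the proof of (15).

**Step 3: the energy estimate.** We have
$$me^n=(u^n-mv^n)+\beta(u^n-u^{n-1}).$$
Since $u^{n-1}\in K$, (3) gives $(p^n,me^n)\ge-\|p^n\|\operatorname{dist}(mv^n,K)$. Also $m\mathbf e^n=me^n$ for $k<n\le J$, and $m\mathbf e^k=me^k+\beta e^{k-1}$. Writing $\langle\cdot,\cdot\rangle$ for the inner product of $\ell^2$, we get
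$$\langle m\mathbf e,\mathbf p\rangle\ge-CR_JY_J .$$
By (5) and (14),
$$c_0X^2\le\langle mDq,(\delta+A)q\rangle=\langle m\mathbf e,D^{-1}g\rangle-\langle m\mathbf e,\mathbf p\rangle .$$
The symbol $\overline{mD}/D$ is bounded, so
$$|\langle m\mathbf e,D^{-1}A^{1/2}g_1\rangle|\le C\|A^{1/2}q\|_{\ell^2}\|g_1\|_{\ell^2}.$$
From $\alpha D^{-1}=1-As^rD^{-1}$ we get in the same way
$$|\langle m\mathbf e,D^{-1}g_0\rangle|\le CY_J\|g_0\|_{\ell^1}+C\|As^rq\|_{\ell^2}\|g_0\|_{\ell^2}.$$
Thus $X^2\le CR_J(X+Y_J)$, and so $X^2\le CR_J(R_J+Y_J)$.

Insert this in (15). The result holds for every $J$, and $R_J$ and $Y_J$ are nondecreasing in $J$. Hence $Y_J^2\le CR_J(R_J+Y_J)$, and therefore $Y_J+X\le CR_J$.

Let $Z$ be the bracket on the right of (8). Since $B_ke^n$ involves only earlier levels, (9) gives
$$Y_J^2\le CR_J^2\le CZ+C\tau\sum_{n=k}^{J-1}Y_n^2 .$$
The discrete Gronwall lemma gives $Y_M^2+R_M^2\le CZ$. Finally, (15) with $J=M$ bounds $\tau\sum(L\tilde e^n,\tilde e^n)$, and $\tilde e^n=e^n+s^rp^n$ bounds $\tau\sum\|\tilde e^n\|^2$. ∎

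**Proof of Theorem 1.** Apply Proposition 6 with $n_0=k$ and a constant sequence: $v=0$ in case (B) and $v=c$ in case (M). Then $\rho=0$, $\|d^n[v]\|_*\le\kappa\|v\|$, and $\|v\|_V=\|v\|\le\|u^0\|$. ∎

## 5. Error estimates

**Lemma 7.** Let $j\ge1$, and let $U\in C^j([0,T];C(\overline\Omega))$ take values in $[a,b]$ and satisfy (H). Then there are $n_0\ge k$ and $C$, independent of $\tau$ and of the nodes, such that
$$a-C\tau^j\le mU^n\le b+C\tau^j\qquad(n_0\le n\le M).$$

*Proof.* Fix $x$, and let $w(t)$ be $U(x,t)-a$ or $b-U(x,t)$. Let $\ell_0,\dots,\ell_{j-1}$ be the Lagrange basis for the points $0,\dots,j-1$. Let $G\ge1$, to be fixed below, and take $n_0\ge\max(k,\,2jG,\,jGT/\sigma_0)$.

If $n_0\le n\le M$, then $jG\tau\le\min(\sigma_0,t_n/2)$. Interpolation at the widely spaced times $t_n-iG\tau$ gives
$$w(t_{n-1})-w(t_n)=\sum_{i=0}^{j-1}\big(\ell_i(1/G)-\ell_i(0)\big)\,w(t_n-iG\tau)+O\big((G\tau)^j\big).$$
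By (H), $0\le w(t_n-iG\tau)\le\Lambda w(t_n)$. Hence
$$|w(t_n)-w(t_{n-1})|\le C_j\Lambda G^{-1}w(t_n)+C(G\tau)^j,$$
where $C_j$ depends only on $j$. Fix $G\ge\beta C_j\Lambda$. Then $w(t_n)+\beta(w(t_n)-w(t_{n-1}))\ge-C\tau^j$, which is the claim. ∎

### Proof of Theorem 2

In case (B) with $U\in C^{k+1}([0,T];C(\overline\Omega))$, take $v^n=U^n$. Lemma 7 with $j=k+1$ gives $\rho\le C\tau^k$, and Proposition 6 applies.

In the remaining cases we have a constant $c\in(a,b)$ with $Lc=0$. Put $\gamma^n=0$ in case (B), and $\gamma^n=\overline{U^n}-c$ in case (M). In case (M),
$$|\tau^{-1}\delta\gamma^n|=\big|\overline{d^n[U]}\big|\le C\|d^n[U]\|_*,\qquad |\gamma^j|\le C\|u^j-U^j\|\quad(j<k).$$
Zero-stability of BDF$k$ therefore gives $\max_n|\gamma^n|\le C\mathcal E$.

We now contract towards $c$, a device used for elliptic problems in [5]:
$$v^n=(1-\varepsilon)(U^n-\gamma^n)+\varepsilon c,\qquad\varepsilon=\min\{1,C_1(\mathcal E+\tau^k)\}.$$
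By Lemma 7 with $j=k$, the vectors $U^n-\gamma^n$ (for all $n$) and $m(U^n-\gamma^n)$ (for $n\ge n_0$) violate the bounds by at most $C_2(\mathcal E+\tau^k)$. In case (M) they have mean $c$. Choose $C_1=C_2/\min(c-a,b-c)$. Then $v^n\in K$ for all $n$, and $mv^n\in K$ for $n\ge n_0$. Thus $\rho=0$.

Moreover, $\|v^n-U^n\|_V\le C(\mathcal E+\tau^k)$ and
$$d^n[v]=(1-\varepsilon)\big(d^n[U]-\tau^{-1}\delta\gamma^n\big)+\varepsilon\mathcal N(B_kU^n)+\mathcal N(B_kv^n)-\mathcal N(B_kU^n).$$
Hence $\|d^n[v]\|_*\le C(\|d^n[U]\|_*+\mathcal E+\tau^k)$. Proposition 6 and the triangle inequality finish the proof. ∎

### Proof of Theorem 3(i)

We use the parabolic Harnack inequality [10] in the following form. Let $\sigma\le1$, and let $W\ge0$ be a weak solution of
$$W_t-\Delta W+\nabla\cdot(b_1W)+b_2\cdot\nabla W+b_0W=0\tag{16}$$
in $B(x,\sqrt\sigma)\times(t-2\sigma,t)$, with bounded measurable coefficients. If $W$ is continuous at $(x,t)$, then $W(x,t-\sigma)\le\Lambda W(x,t)$. Here $\Lambda$ depends only on the dimension and the bounds on the coefficients.

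Let $w=U-a$ or $w=b-U$. Since the $f_i$ are Lipschitz,
$$w_t-\Delta w+\mathbf b\cdot\nabla w+b_0w=f_*,$$
where $\mathbf b$ and $b_0$ are bounded. The constant $f_*\ge0$ equals $-f_1(a)$ or $f_1(b)$, respectively.

*Interior cylinders.* Fix $t$ and put $W(x,t')=w(x,t')+f_*(t-t')$ for $t'\le t$. Then $0\le w\le W$, and $W$ solves (16) with the bounded zeroth-order coefficient $b_0w/W$ (taken to be $0$ where $W=0$). Hence
$$w(x,t-\sigma)\le W(x,t-\sigma)\le\Lambda W(x,t)=\Lambda w(x,t).$$
This settles the periodic case.

It also settles the Dirichlet case when the constant boundary value of $w$ is positive. Indeed, $w$ is then bounded below by a positive constant in a fixed boundary strip, where (H) is trivial. Outside the strip we use interior cylinders, with $\sigma_0$ small.

*Zero boundary value.* In this case $f_*=0$, because $f_1(0)=0$. By translation and reflection we may take $\Omega=(0,2)^d$ and consider a point of $(0,1]^d$. We use the classical relation between the Dirichlet half-line and radial functions in $\mathbb R^3$. For $y=(y_1,\dots,y_d)\in(\mathbb R^3)^d$ with $x_i=|y_i|\in(0,2)$, put
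$$W(y,t)=\frac{w(x_1,\dots,x_d,t)}{x_1\cdots x_d}.$$
Away from $S=\bigcup_i\{y_i=0\}$, direct calculation gives
$$W_t-\Delta_yW+\sum_i\mathbf b_i\frac{y_i}{|y_i|}\cdot\nabla_{y_i}W+\Big(b_0+\sum_i\frac{\mathbf b_i}{|y_i|}\Big)W=0.\tag{17}$$
Polar coordinates and Hardy's inequality give
$$\int W^2dy=(4\pi)^d\int w^2dx,\qquad
\int|\nabla W|^2dy=(4\pi)^d\sum_i\int\Big|\partial_iw-\frac w{x_i}\Big|^2dx\le C\int|\nabla w|^2dx .$$
The set $S$ is a finite union of subspaces of codimension three, so it has zero $H^1$ capacity. Hence $W$ belongs to $H^1$ across $S$.

Define a vector field $\mathbf F=(\mathbf F_1,\dots,\mathbf F_d)$ by
$$\mathbf F_i=\frac{y_i}{|y_i|^3}\int_0^{|y_i|}\xi\,\mathbf b_i(x_1,\dots,\xi,\dots,x_d,t)\,d\xi,$$
with $\xi$ in the $i$th place. It is bounded, and $\nabla\cdot\mathbf F=\sum_i\mathbf b_i/|y_i|$. The singular term in (17) is therefore $\nabla\cdot(\mathbf FW)-\mathbf F\cdot\nabla W$. So (17) has the form (16) with bounded coefficients. It holds weakly across $S$, because test functions vanishing near $S$ are dense.

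Apply the Harnack inequality in $\mathbb R^{3d}$ with $\sigma\le1/4$, and multiply by $x_1\cdots x_d$. This gives (H). ∎

### Proof of Theorem 3(ii)

Let $I_N$ denote nodal interpolation. We use the following standard facts [11]. The quadrature norm is uniformly equivalent to the $L^2$ norm on $H$. For $l\ge2$, $d\le3$ and $\phi\in H$,
$$\|z-I_Nz\|_{H^i}\le CN^{-l}\|z\|_{H^{l+i}}\quad(i=0,1),\qquad\Big|(z,\phi)-\int z\phi\Big|\le CN^{-l}\|z\|_{H^l}\|\phi\|.$$
In particular (1) holds, and $\|U^n\|_V$ is bounded, uniformly in $N$.

Put $z=\tau^{-1}\delta U(t_n)$, which is bounded in $H^l$, and $\hat U=B_kI_NU(t_n)$. Subtracting the weak form of (4) at $t_n$ gives
$$\begin{aligned}(d^n[U],\phi)={}&\Big[(z,\phi)-\int z\phi\Big]+\int(z-U_t)\phi+\int\nabla(I_NU-U)\cdot\nabla\phi\\&+\int\big(f_1(\hat U)-f_1(U)\big)\phi-\int\big(f_2(\hat U)-f_2(U)\big)\cdot\nabla\phi .\end{aligned}$$
By Taylor's formula and the interpolation estimate, $\|z-U_t\|_{L^2}\le C\tau^k$ and $\|\hat U-U\|_{L^2}\le C(\tau^k+N^{-l})$. Therefore $\|d^n[U]\|_*\le C(\tau^k+N^{-l})$.

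Since $H^2\subset C(\overline\Omega)$, part (i) shows that Theorem 2 applies, with $\mathcal E\le C(\tau^k+N^{-l})$. Adding the interpolation error completes the proof. ∎

## 6. Proof of Theorem 4

Put $\nu=\tau/h^2$, so that $(Av)_j=\nu(2v_j-v_{j-1}-v_{j+1})$. By (3) and the calculation leading to (11), it suffices to find time-periodic $u$ and $p$, with $u^n$ of mean zero, such that
$$(\delta+A)u+(\alpha+As^r)p=0,\qquad |u^n_j|\le1,\qquad u_j^n=\operatorname{sign}p_j^n\ \text{ whenever }p^n_j\ne0 .\tag{18}$$

Except when $r=2$ in part (ii), we take $u_j^n=(-1)^jx^n$ and $p_j^n=(-1)^j\psi^n$ with $x^n=\pm1$. With $\mu=4\nu$, (18) then holds if
$$\psi=-(\alpha+\mu s^r)^{-1}(\delta+\mu)x,\qquad x^n\psi^n>0\ \text{ for all }n .\tag{19}$$

### Part (i)

Let $x$ repeat the pattern $(1,1,-1,-1)$. On sequences with $\zeta^2=-1$, the BDF6 operator is $\delta=-(22+8\zeta)/15$. At $\mu=0$ we therefore have
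$$\alpha\psi^n=\frac{22x^n+8x^{n-1}}{15},$$
which has strictly the sign of $x^n$.

Also $x+s^r\psi=\alpha^{-1}(\alpha-s^r\delta)x\neq0$. Indeed, at $\zeta=\pm\mathrm i$ we have $|s^r\delta|^2=2^r\cdot548/225$, which differs from $\alpha^2=(49/20)^2$.

By continuity, for all sufficiently small $\mu$, condition (19) holds, $\psi$ is bounded, and $\sum\|\tilde u^n\|^2$ over one period is bounded below. Since $L\tilde u^n=4h^{-2}\tilde u^n$, part (i) follows.

### Part (ii)

It is enough to find, for one value of $\nu$, a solution of (18) that is periodic in space and time and is not constant in time.

To see this, suppose that $A\tilde u\equiv0$ for such a solution. Then $\delta u+\alpha p=0$. Testing with $su^n$ and summing over a period gives $\sum(\omega su^n,su^n)\le0$, by (3). By (6), $su=0$, a contradiction. Hence $\sum(A\tilde u^n,\tilde u^n)$ over one period is positive. If we repeat the spatial pattern on finer grids with $\nu$ fixed, this sum does not change, while the number of periods in $[0,T]$ grows like $h^{-2}$.

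**The cases $r=3,4$.** On antiperiodic sequences $s$ is invertible, and the sequence $\psi$ in (19) tends to $-s^{-r}x$ as $\mu\to\infty$.

- For $r=4$, let $x$ repeat $(1,1,-1,-1)$. Then $-s^{-4}x=x/4$.
- For $r=3$, let $x$ repeat $(1,1,1,-1,-1,-1)$. Then $-s^{-3}x$ repeats $\frac18(5,11,5,-5,-11,-5)$.

In both cases (19) holds for large $\mu$.

**The case $r=2$.** Here the constraint will be active only at isolated nodes. Let $P$ and $J$ be large even integers with $P^4/J\to\lambda$ as $P\to\infty$, where $\lambda>0$ is chosen below. Set $\nu=J^2/P$. We work with sequences satisfying $v^{n+P}_j=v^n_{j+J}=-v_j^n$, which have spatial mean zero.

Let $x^n=1$ for $1\le n\le P$, extended antiperiodically. Let $\chi_j=(-1)^{j/J}$ if $J$ divides $j$, and $\chi_j=0$ otherwise. We seek a solution with $p^n=\psi^n\chi$ and $u^n_0=x^n$.

The equation in (18) is equivalent to $(\delta+A)\tilde u=-(\alpha-\delta s^2)p$. Expand in the time modes $e^{\mathrm i\pi\ell n/P}$, with $\ell$ odd and $|\ell|<P$. On such a mode $\zeta=e^{-\mathrm i\pi\ell/P}$, and the equation says $\hat{\tilde u}_j=-\Gamma_j\hat\psi$, where
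$$\Gamma_j=\frac{\alpha-\delta s^2}{J}\sum_{q\text{ odd},\,|q|<J}\frac{e^{\mathrm i\pi qj/J}}{\delta+\mu_q},\qquad\mu_q=4\nu\sin^2\frac{\pi q}{2J}\ge\frac{4q^2}P .$$
Since $u=\tilde u-s^2p$, the condition $u_0=x$ becomes $\hat x=-(s^2+\Gamma_0)\hat\psi$.

By (7), $|\delta+\mu_q|\ge\mu_q/C$. Hence $|\Gamma_j|\le CP/J\le CP^{-3}$. For fixed $\ell$, dominated convergence gives
$$P^3\Gamma_0\to\alpha\lambda S_\ell,\qquad S_\ell=\sum_{q\text{ odd}}\frac1{\mathrm i\pi\ell+\pi^2q^2}.$$
We also have
$$|s|\ge\frac{2|\ell|}P,\qquad \hat x=\frac{2\zeta}{Ps},\qquad|\hat x|\le\frac1{|\ell|}.$$
For large $P$, therefore, $|s^2+\Gamma_0|\ge|s|^2/2$. So $\hat\psi=-\hat x/(s^2+\Gamma_0)$ defines a real sequence, with $|\hat\psi|\le CP^2|\ell|^{-3}$. It follows that $|\tilde u_j^n|\le C/P<1$. At nodes with $\chi_j=0$ we have $u_j=\tilde u_j$, so the bounds hold there. It remains to prove that $\psi^n>0$ for $1\le n\le P$.

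Write $\psi=\psi_0+\psi_1$ with $\psi_0=-s^{-2}x$. Taking second differences and checking antiperiodicity shows that
$$\psi_0^n=\frac P4+\frac{n(P-1-n)}2\qquad(-1\le n\le P).$$
The coefficients of the remainder satisfy
$$\hat\psi_1=\frac{\hat x\,\Gamma_0}{s^2(s^2+\Gamma_0)},\qquad|\hat\psi_1|\le CP|\ell|^{-5}.$$
By dominated convergence, $\psi_1^n/P=\lambda\Psi(n/P)+o(1)$ uniformly in $n$, where $\Psi$ is the continuous function
$$\Psi(t)=\sum_{\ell\text{ odd}}\frac{2\alpha S_\ell}{\mathrm i(\pi\ell)^5}e^{\mathrm i\pi\ell t}.$$
Since $\operatorname{Im}S_\ell<0$ for $\ell>0$,
$$\Psi(0)=-\Psi(1)=\sum_{\ell>0\text{ odd}}\frac{4\alpha\operatorname{Im}S_\ell}{(\pi\ell)^5}<0 .$$
Choose $\lambda$ so that $\lambda\Psi(0)=-\frac12$. Then
$$\frac{\psi^n}P=\frac14+\frac{n(P-1-n)}{2P}+\lambda\Psi(n/P)+o(1).$$

- For $1\le n\le\sqrt P$, this is at least $\frac14+\frac12-\frac12-o(1)$.
- For $P-\sqrt P\le n\le P$, it is at least $\frac14-\frac12+\frac12-o(1)$.
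- In between, it tends to $+\infty$ uniformly.

Thus $\psi^n>0$ for $1\le n\le P$ when $P$ is large. Fixing one such $P$ completes the proof. ∎
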